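\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Critical Point Equation along One Geodesic]{Harmonic Curvature and the Critical Point Equation along One Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besse's conjecture predicts that the critical points of the total scalar curvature, among unit volume metrics of constant scalar curvature on a compact manifold, are Einstein. We give a short proof of the theorem of Yun, Chang and Hwang that a non-trivial critical point with harmonic curvature is a round sphere. The proof shows that otherwise the potential function would be unbounded along a geodesic.
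\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected $n$-manifold without boundary. For a metric $g$ on $M$, write $D$ for the Levi-Civita connection, $r$ for the Ricci tensor, $s$ for the scalar curvature, and $z=r-\frac sn g$. Restrict the functional $g\mapsto\int_M s\,dv_g$ to the unit volume metrics with $s$ constant. Its Euler--Lagrange equation is then the critical point equation (CPE)
\begin{equation}\label{cpe}
z=Ddf-(\Delta f)g-fr,
\end{equation}
where $\Delta=\operatorname{tr}Dd$ and $f$ is a function of mean zero. A solution $(g,f)$, for which $s$ is always understood to be constant, is called non-trivial if $f\not\equiv0$. The following problem goes back to Besse \cite{Besse}.

\vskip .5pc\noindent
{\bf Conjecture I.} {\it If $(g,f)$ solves the CPE, then $z=0$.}
\vskip .5pc

The conformally flat case was studied by Lafontaine \cite{Laf}. Yun, Chang and Hwang considered the larger class of metrics with harmonic curvature, that is, those whose curvature tensor $R$ is divergence free. Our purpose is to give a simpler proof of their theorem.

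\begin{theorem}[\cite{YCH,Err}]\label{main}
If $(g,f)$ is a non-trivial solution of the CPE on $M$ and $g$ has harmonic curvature, then $(M,g)$ is isometric to a round sphere.
\end{theorem}

A locally conformally flat metric with $s$ constant has harmonic curvature, so the theorem contains the following statement.

\begin{corollary}[\cite{YCH}]
A locally conformally flat non-trivial solution of the CPE on $M$ is a round sphere.
\end{corollary}

The argument of \cite{YCH}, corrected in \cite{Err}, has two global parts. One shows that the radial Weyl curvature $\mathcal W_N$ vanishes on $M$, and the other that the eigenvalue $\alpha$ of $z$ in the direction $\nabla f$ is then superharmonic. It involves the geometry of all level sets of $f$, the extension of $\alpha$ across the critical set, and the sign of $\alpha$ on all of $M$. Qing and Yuan \cite{QY} reduced the Bach-flat case of Conjecture I to Theorem~\ref{main}, and Baltazar, Batista and Bezerra \cite{BBB} adapted the method to the volume functional. A shorter proof of Theorem~\ref{main} was proposed in the preprint \cite{YH}, but it rests on a local identity to which Remark~\ref{example} gives a counterexample.

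Our proof needs neither the Weyl tensor nor a maximum principle, and $\alpha$ is used only near one regular point. If $g$ is not Einstein, one integration by parts gives a point at which $f=-1$ and $\alpha<0$. Along the geodesic leaving that point in the direction $\nabla f$, the function $1+f$ solves an explicit linear equation with periodic coefficients. An elementary identity shows that this solution is unbounded, which is absurd.

Apart from textbook material, we quote two results.
\begin{itemize}
\item[(A)] A metric with harmonic curvature is real-analytic in harmonic coordinates (DeTurck and Goldschmidt \cite{DG}).
\item[(O)] A complete connected manifold of dimension at least two with a non-constant function $f$ satisfying $Ddf=-fg$ is isometric to the unit sphere (Obata \cite{Obata}).
\end{itemize}

Several ingredients come from earlier work. The divergence formula and the description of $f^{-1}(-1)$ in Section 2, and the first two assertions of Lemma~\ref{radial}, are in \cite{YCH}. Lemma~\ref{umbilic} amounts to $\mathcal W_N=0$ on $f^{-1}(-1)$, a small part of what is established in \cite{YCH,Err}. A contracted form of \eqref{transport} appears in \cite{BBB}, and \eqref{onB} is a special case of a formula in \cite{YH}. Equation \eqref{w} is the familiar warping equation of \cite{Kob,Laf}. The identity in Section 4 was suggested by Schaaf's criterion for monotone periods \cite{Schaaf}. We prove all that we use of these. Our contribution is the reduction to one geodesic and the unboundedness argument along it.

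Section 2 locates the starting point of the geodesic. Section 3 derives the differential equations along it, and Section 4 determines their bounded solutions. Theorem~\ref{main} is deduced in Section 5.

\section{Preliminaries}

Let $(g,f)$ be a non-trivial solution of the CPE. The trace of \eqref{cpe} is $\Delta f=-\frac{s}{n-1}f$. As $f$ is not constant, $s>0$. Equation \eqref{cpe} is unchanged when $g$ is multiplied by a positive constant, so we drop the volume normalization and arrange that $s=n(n-1)$. We identify symmetric two-tensors with endomorphisms, and scalars with multiples of the identity. Thus $r=z+n-1$, and in terms of $h=1+f$ the CPE reads
\begin{equation}\label{hess}
D_X\nabla h=(hz+1-h)X.
\end{equation}
In particular, $Ddh=g$ at every point of $B=\{h=0\}$.

\begin{proposition}\label{point}
If $z$ does not vanish identically on $\{h>0\}$, then $z(\nabla h,\nabla h)<0$ at some point of $B$.
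\end{proposition}

\begin{proof}
Since $Ddh=g$ on $B$, a critical point of $h$ in $B$ has a punctured neighborhood on which $h>0$. Hence $\Omega=\{h\ge0\}$ is a compact domain with smooth, possibly empty, boundary, consisting of the regular points of $h$ in $B$. Because $s$ is constant, $\dv z=0$, and \eqref{hess} gives $\dv(z\nabla h)=h|z|^2$. Therefore
\[
0<\int_\Omega h|z|^2=-\int_{\partial\Omega}\frac{z(\nabla h,\nabla h)}{|\nabla h|}.\qedhere
\]
\end{proof}

\section{Harmonic Curvature}

In this section we suppose in addition that $n\geq 3$ and that $g$ has harmonic curvature. By the second Bianchi identity and the constancy of $s$,
\begin{equation}\label{codazzi}
(D_Xz)Y=(D_Yz)X.
\end{equation}
Our convention is $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$, so that $\sum_iR(E_i,Y)E_i=-rY$ for an orthonormal basis $\{E_i\}$. Differentiating \eqref{hess}, skew-symmetrizing and using \eqref{codazzi}, we get
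\begin{equation}\label{curv}
R(X,Y)\nabla h=dh(X)\,(z-1)Y-dh(Y)\,(z-1)X.
\end{equation}
Where $dh\ne0$, put $N=\nabla h/|\nabla h|$ and $\alpha=z(N,N)$.

\begin{lemma}\label{radial}
Where $dh\neq0$, we have $zN=\alpha N$ and $D_NN=0$. Moreover, for $X,Y\perp N$,
\begin{equation}\label{transport}
\langle(D_{\nabla h}z)X,Y\rangle=\langle(\alpha-z)(hz+1-h)X,Y\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Take $X=N$ and $Y\perp N$ in \eqref{curv}, and pair with $N$. The left side vanishes, so $z(Y,N)=0$ and $zN=\alpha N$. By \eqref{hess}, $D_N\nabla h$ is then a multiple of $N$. Hence so is $D_NN$, which must vanish because $|N|=1$. Finally, differentiating $z\nabla h=\alpha\nabla h$ and using \eqref{codazzi} gives
\[
(D_{\nabla h}z)X=(D_Xz)\nabla h=X(\alpha)\nabla h+(\alpha-z)D_X\nabla h.
\]
Pair this with $Y$ and use \eqref{hess}.
\end{proof}

\begin{lemma}\label{umbilic}
At a point of $B$ where $dh\ne0$, the restriction of $z$ to $N^\perp$ is a multiple of the identity.
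\end{lemma}

\begin{proof}
At such a point $D_V\nabla h=V$ for all $V$, so the covariant derivative of \eqref{curv} is
\begin{align*}
(D_VR)(X,Y)\nabla h+R(X,Y)V
&=\langle V,X\rangle(z-1)Y-\langle V,Y\rangle(z-1)X\\
&\quad+dh(X)(D_Vz)Y-dh(Y)(D_Vz)X.
\end{align*}
Set $V=X=E_i$ and sum over $i$. As $R$ and $z$ are divergence free, the result is $-r=(n-1)(z-1)+D_{\nabla h}z$, that is,
\begin{equation}\label{onB}
D_{\nabla h}z=-nz.
\end{equation}
Comparing with \eqref{transport} at $h=0$, we find $-nz=\alpha-z$ on $N^\perp$. Thus $z=-\alpha/(n-1)$ on $N^\perp$.
\end{proof}

We can now pass to ordinary differential equations.

\begin{proposition}\label{reduction}
Suppose that $z(\nabla h,\nabla h)<0$ at $p\in B$. Let $\gamma$ be the geodesic with $\gamma(0)=p$ and $\gamma'(0)=N$, and let $u=h\circ\gamma$. Then near $t=0$ there is a positive function $w$, with $w'(0)>0$, such that
\begin{align}
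w''&=w^{1-n}-w,\label{w}\\
u''&=\frac{w'}{w}\,u'-nw^{-n}u.\label{u}
\end{align}
\end{proposition}

\begin{proof}
We work near $t=0$. Since $D_NN=0$, the geodesic $\gamma$ is an integral curve of $N$, and $u'=|\nabla h|>0$. Let $Z(t)$ be the matrix of $z|_{N^\perp}$ in a parallel orthonormal frame along $\gamma$. By \eqref{transport},
\[
u'Z'=(\alpha-Z)(uZ+1-u).
\]
Regard $u$ and $\alpha$ as given functions of $t$. This equation has a scalar solution for every scalar initial value, and $Z(0)$ is scalar by Lemma~\ref{umbilic}. By uniqueness, $Z(t)$ is a scalar $\lambda(t)$. Since $z$ is traceless, $\alpha=-(n-1)\lambda$, and so $\lambda(0)>0$.

Define $\kappa$ by
\begin{equation}\label{kappa}
\kappa u'=u\lambda+1-u.
\end{equation}
The equation for $Z$, and the equation $u''=u\alpha+1-u$ given by \eqref{hess}, become
\begin{equation}\label{sys1}
\lambda'=-n\kappa\lambda,\qquad u''=\kappa u'-n\lambda u.
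\end{equation}
Differentiating \eqref{kappa} now yields $\kappa'u'+\kappa^2u'-n\kappa\lambda u=(\lambda-1)u'-n\kappa\lambda u$, whence
\begin{equation}\label{sys2}
\kappa'=\lambda-1-\kappa^2.
\end{equation}
Put $w=\lambda^{-1/n}$. Then $w'/w=\kappa$ and $w''/w=\kappa'+\kappa^2=w^{-n}-1$, so \eqref{w} and \eqref{u} hold. Finally, $\kappa(0)=1/u'(0)>0$.
\end{proof}

\section{A Special Equation}

This section concerns only equations \eqref{w} and \eqref{u}, with $n\ge3$. Let $w$ be a non-constant positive local solution of \eqref{w}. The energy
\[
E=w'^2+w^2+\tfrac{2}{n-2}\,w^{2-n}
\]
is constant, and the potential $w^2+\frac2{n-2}w^{2-n}$ is strictly convex and tends to infinity at both ends of $(0,\infty)$. Hence $w$ extends to a positive, periodic, real-analytic solution on $\mathbb R$, whose only critical points are its minima and maxima. By uniqueness, $w$ is even about each of them.

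Equation \eqref{u} is therefore a linear equation with periodic analytic coefficients on $\mathbb R$. One solution is $u=w'$, for which both sides equal $-w'-(n-1)w^{-n}w'$.

\begin{theorem}\label{ode}
Every solution of \eqref{u} that is bounded on $\mathbb R$ is a constant multiple of $w'$.
\end{theorem}

The proof rests on one identity. Put $\lambda=w^{-n}$ and $\kappa=w'/w$, so that \eqref{sys1} and \eqref{sys2} hold for every solution $u$ of \eqref{u}.

\begin{lemma}\label{identity}
Let $u$ solve \eqref{u}, and set
\[
Q=(n+2)\kappa^2u'-3(\lambda-1)u'-3n\kappa\lambda u,\qquad m=\tfrac{2n+1}{3}.
\]
Then
\begin{equation}\label{mono}
(w^mQ)'=\tfrac23(n-1)(n+2)\,w^m\kappa^3u'.
\end{equation}
\end{lemma}

\begin{proof}
Write $a=n\kappa\lambda u$, $b=(\lambda-1)u'$ and $c=\kappa^2u'$, so that $Q=(n+2)c-3(a+b)$. By \eqref{sys1} and \eqref{sys2},
\begin{align*}
a'&=-(n+1)\kappa a+n\lambda(\lambda-1)u+n\kappa\lambda u',\\
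b'&=\kappa b-n\lambda(\lambda-1)u-n\kappa\lambda u',\\
c'&=\kappa(2b-a-c).
\end{align*}
Hence $Q'=\kappa\big[(2n+1)(a+b)-(n+2)c\big]$, and $Q'+m\kappa Q=(m-1)(n+2)\kappa c$. This is \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ode}]
Translate $t$ so that $w$ has a minimum at $0$, and let $T$ be the time of the next maximum. Then $w$ is even and $2T$-periodic, $w'(0)=w'(T)=0$, and $w'>0$ on $(0,T)$.

Suppose that some bounded solution is independent of $w'$. Then all solutions are bounded. Let $u$ be the one with $u(0)=-1$ and $u'(0)=0$. It is even, and independent of $w'$.

We first show that $u'(T)=0$. By \eqref{u}, the weighted Wronskian $(u'w'-uw'')/w$ is constant. It therefore has the same value for $u$ and for the solution $u(\cdot+2T)$, so $u(t+2T)-u(t)=Cw'(t)$ for a constant $C$. Iterating gives $u(t+2kT)=u(t)+kCw'(t)$, and boundedness forces $C=0$. Thus $u$ is even and $2T$-periodic, which gives $u'(T)=0$.

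Next we show that $u'>0$ on $(0,T)$. By Sturm's separation theorem, $u$ has exactly one zero between the consecutive zeros $0$ and $T$ of $w'$, and there it passes from negative to positive. Since $(u'/w)'=-n\lambda u/w$, the function $u'/w$ first strictly increases and then strictly decreases on $[0,T]$. It vanishes at both ends, so it is positive in between.

Now integrate \eqref{mono} over $[0,T]$. Both $\kappa$ and $u'$ vanish at the endpoints, hence so does $Q$, and we obtain
\[
0=\int_0^Tw^m\kappa^3u'\,dt.
\]
This is impossible, because the integrand is positive on $(0,T)$.
\end{proof}

The next two remarks are not used in the proof of Theorem~\ref{main}.

\begin{remark}
In the variables $x=w^2$ and $d\tau=w\,dt$, equation \eqref{w} becomes $x_{\tau\tau}=2(x^{-n/2}-1)$, and \eqref{u} becomes its linearization. Theorem~\ref{ode} thus says that the period of this oscillator has non-zero derivative with respect to the energy. The weight $w^m$ and the function $Q$ were found by specializing Schaaf's condition \cite{Schaaf} to this oscillator.
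\end{remark}

\begin{remark}\label{example}
Let $g_0$ be the round metric of curvature $E$ on $S^{n-1}$. The metric $dt^2+w^2g_0$ on $\mathbb R\times S^{n-1}$ is conformally flat with $s=n(n-1)$, so it has harmonic curvature. Its tensor $z$ equals $-(n-1)\lambda$ on $\partial_t$ and $\lambda$ on $\partial_t^\perp$. Any solution $u$ of \eqref{u} independent of $w'$ can be scaled so that $(u'w'-uw'')/w=1$. This is \eqref{kappa}, and then $h=u(t)$ satisfies \eqref{hess}.

A periodic $u$ would thus give a counterexample to Theorem~\ref{main} on $S^1\times S^{n-1}$, so Theorem~\ref{ode} is an unavoidable part of that theorem. Also, in these examples $|z|^2=n(n-1)w^{-2n}$ is not constant, and $\dv(z\circ z)=\frac12d|z|^2\not\equiv0$. Hence the identity $\dv(z\circ z)=0$, asserted without a compactness assumption in \cite[Lemma 1.3]{YH} and used there to derive Theorem~\ref{main}, is not a local consequence of the CPE.
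\end{remark}

\section{The proof of Theorem~\ref{main}}

Normalize $g$ as in Section 2. It suffices to show that $z\equiv0$, for then \eqref{hess} reads $Ddf=-fg$ and (O) applies. This is automatic if $n=2$, so let $n\ge3$ and suppose that $z\not\equiv0$.

By (A), the metric is real-analytic. Hence so are $z$, the geodesics of $g$, and the Laplace eigenfunction $f$. The open set $\{h>0\}$ is non-empty, because $h$ has mean value $1$, and by analyticity $z$ does not vanish identically on it. Proposition~\ref{point} gives a point $p\in B$ at which $z(\nabla h,\nabla h)<0$.

Take $\gamma:\mathbb R\to M$, $u=h\circ\gamma$ and $w$ as in Proposition~\ref{reduction}, and extend the non-constant function $w$ to $\mathbb R$ as in Section 4. Both sides of \eqref{u} are analytic on $\mathbb R$ and they agree near $0$, so \eqref{u} holds on all of $\mathbb R$. Since $M$ is compact, $u$ is bounded. By Theorem~\ref{ode}, $u=Cw'$ for a constant $C$. From $u(0)=0$ and $w'(0)>0$ we get $C=0$, which contradicts $u'(0)=|\nabla h|(p)>0$. Hence $z\equiv0$, and $(M,g)$ is a round sphere. \qed

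\end{document}
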